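\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Op}{\mathcal{O}_p}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\chr}{\mathrm{char}}

\begin{document}
\title{Fast Integral Bases from a Single Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
  Poteaux and Weimann proved that a triangular integral basis of a number field
  or a function field can be computed in almost linear time in its size, up to
  a quadratic term in small residual characteristic. We give a short
  self-contained proof, which needs neither Okutsu frames, nor the theorems of
  Stainsby, nor the fast OM algorithm. One recursion on a tree of augmented
  valuations gives the basis. The same recursion shows that the precisions
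  needed at all vertices add up to about the valuation of the index, so that a
  plain traversal of the tree is fast enough.
  \keywords{Integral bases, Augmented valuations, Complexity.}
\end{abstract}

\section{Introduction}

Let $A$ be $\Z$ or $k[t]$, with $k$ a field, and let $K$ be its fraction field.
Let $f\in A[x]$ be monic, irreducible and separable of degree $d\ge2$, let
$\theta$ be a root of $f$, and let $B$ be the integral closure of $A$ in
$L=K(\theta)$. A \emph{triangular integral basis} is an $A$-basis of $B$ of the
form
\[
  \left(1,\frac{g_1(\theta)}{a_1},\ldots,\frac{g_{d-1}(\theta)}{a_{d-1}}\right),
\]
with $g_j\in A[x]$ monic of degree $j$ and $a_1\,|\cdots|\,a_{d-1}$ in $A$. Our
aim is a simpler proof of the complexity bounds that Poteaux and Weimann
\cite{PW24} obtained for computing such a basis.

\paragraph{Model of computation.}
We count operations in $k$ if $A=k[t]$ and word operations if $A=\Z$. The
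notation $\Ot$ hides logarithmic factors. We freely use the softly linear
algorithms of \cite{GG13} for products, divisions, radix conversions, gcds and
Chinese remainders. As in \cite{PW24}, we do not count the reduction of the
input $f$ modulo the moduli in use, which would add a softly linear cost in the
size of $f$. If $k$ has characteristic $0<\ell\le d$, both \cite{PW24} and this
paper need squarefree factorisations over residue fields. We then take $k$
perfect and count an $\ell$-th root in $k$ as one operation.
Remark~\ref{rem:roots} explains why some such convention is necessary, and
covers imperfect fields.

\paragraph{Discriminant and index.}
Let $\Delta$ be the discriminant of $f$ and let $D$ generate the index
$[B:A[\theta]]$, so that $D^2\,|\,\Delta$. The size $h(a)$ of $a\in A$ is
$\deg a$ or $\log|a|$. We write $h_D=h(D)$ and
$h_{red}=\sum_{p^2|\Delta}h(p)$, the sum being over primes.

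\paragraph{Global integral bases.} We prove the following.

\begin{theorem}\label{thm:main}
  From a squarefree factorisation of $D$, a triangular integral basis of $L/K$
  can be computed deterministically with
  \begin{enumerate}
  \item $\Ot(d\,h_D)$ operations in $k$, if $A=k[t]$ and $\chr(k)$ is $0$ or
    $>d$;
  \item $\Ot(d\,h_D+h_D^2)$ operations in $k$, if $A=k[t]$ and
    $0<\chr(k)\le d$;
  \item $\Ot(d\,h_D+h_D^2)$ word operations, if $A=\Z$.
  \end{enumerate}
  From a squarefree factorisation of $\Delta$ instead, the same bounds hold
  with an extra term $\Ot(d\,h_{red})$.
\end{theorem}

This is \cite[Theorem 1]{PW24}, with its bounds of type $n^{1+o(1)}$ sharpened
to $\Ot(n)$. The extra term is printed there as $O(d\,h_{red})$, but what is
proved there is $\Ot(d\,h_{red})$, as here.

\paragraph{Integral bases over one prime.}
Let $\Op$ be the completion of $A$ at a prime $p$. Let $\kappa$ be its residue
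field, $\ell=\chr(\kappa)$, and let $\delta$ be the valuation of $D$ at $p$. A
\emph{$p$-basis} is an $\Op$-basis of $B\otimes\Op$. Theorem~\ref{thm:main}
will follow from its local version, for which $\delta$ need not be known.

\begin{theorem}\label{thm:local}
  A triangular $p$-basis can be computed with $\Ot(d(\delta+1))$ operations in
  $\kappa$ if $\ell=0$ or $\ell>d$, and with $\Ot(d(\delta+1)+\delta^2)$
  operations otherwise.
\end{theorem}

\paragraph{Previous results.}
The only earlier proof we know of is that of \cite{PW24}. It factors $f$ by the
divide and conquer OM algorithm of \cite{PW22}. It bounds the precision and the
number of steps by revisiting the proofs of \cite{BNS13}, with the help of
\cite{GMN12,Na14}. It gets a basis for each local factor from Okutsu's theorem
\cite{Ok82}, and merges these bases by means of the two main theorems of
Stainsby \cite{St18}. We use none of these results.

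We do borrow several ideas, and we prove what we need of them. Augmented
valuations are due to MacLane \cite{Ma36}; see \cite{AGNPRW} for the language
of graded rings. Gu\`ardia and Nart \cite{GN22} developed the variant with
squarefree residual factors and a composite modulus. Hensel lifting for an
augmented valuation and the use of the approximate roots of \cite{AM73} as keys
come from \cite{PW22}; our form of the lifting is close to \cite{CRV16}.
Stainsby \cite{St18} introduced the greedy max-min choice of products of keys.
When $f$ splits over $\Op$, our recursion reduces to the shuffling rule for
Bhargava's $P$-orderings \cite{Jo09}. Splitting at zero divisors is dynamic
evaluation \cite{DDD85}, and following the larger factor of a modulus is the
idea of directed evaluation \cite{HL20}.

\paragraph{Summary of the proof.}
We attach to $f$ a tree of augmented valuations $\mu_u$.
\begin{enumerate}
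\item We optimise the numerators one vertex at a time, instead of comparing all
  local factors at once. Optimality then reduces to a count of degrees
  (Theorem~\ref{thm:maxmin}).
\item The vertex $u$ needs a precision of about $\mu_u(f)$. Inserting ``half of
  $f$'' in the recursion of Point 1 shows that these numbers have \emph{sum}
  $\Ot(\delta)$ (Proposition~\ref{prop:precision}).
\item We can therefore treat each vertex directly from $f$, at its own
  precision. No divide and conquer is needed, and no loss of precision has to
  be followed through successive factorisations.
\end{enumerate}

\paragraph{Organisation of the paper.}
Section~\ref{sec:aug} contains the facts we need on augmentations.
Section~\ref{sec:basis} proves Points 1 and 2, and Section~\ref{sec:algo} builds
the tree. The costs are added up in Section~\ref{sec:cost}, and
Section~\ref{sec:example} gives an example.

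\section{Augmentations and local factors}\label{sec:aug}

We fix a prime $p$, and denote by $K_p$ the fraction field of $\Op$ and by $v$
its valuation. Any uniformiser of $\Op$ may play the role of $p$. Elements of
$K_p$ are stored by their $p$-adic digits. Truncation is thus free, and
arithmetic on $N$ digits is charged $\Ot(N)$ operations in $\kappa$. If
$0<\ell\le d$, then $\kappa$ is perfect and an $\ell$-th root in $\kappa$ is
charged $\Ot(\ell)$ operations.

\subsection{Nodes and augmentations}

A \emph{quasi-valuation} is a map $\mu:K_p[x]\to\Q\cup\{\infty\}$ extending
$v$, such that $\mu(a+b)\ge\min(\mu(a),\mu(b))$ and $\mu(ab)\ge\mu(a)+\mu(b)$.
Its graded ring is $\bigoplus_s\{\mu\ge s\}/\{\mu>s\}$. The \emph{initial form}
$\inn(a)$ is the class of $a$ in the piece of \emph{grade} $\mu(a)$. We have
$\inn(ab)=\inn(a)\,\inn(b)$ whenever the right-hand side is nonzero.

\begin{definition}
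  A \emph{node} $u$ is a quasi-valuation $\mu_u$, finite on nonzero
  polynomials, together with a monic polynomial $\phi_u$ of degree $m_u$,
  called its \emph{key}, such that:
  \begin{itemize}
  \item the initial forms of the polynomials of degree $<m_u$ span a subring
    $G_u$;
  \item $\mu_u(\sum a_i\phi_u^i)=\min_i(\mu_u(a_i)+i\lambda_u)$ when
    $\deg a_i<m_u$, where $\lambda_u=\mu_u(\phi_u)$.
  \end{itemize}
\end{definition}

The graded ring of $\mu_u$ is then the polynomial ring $G_u[Y]$, where
$Y=\inn_u(\phi_u)$. The Gauss valuation $\mu_0$ with the key $x$ is a node,
denoted $0$, for which $G_0=\kappa[p,p^{-1}]$.

Put $\rho_u=\lambda_u/m_u$. A monic polynomial $P$ of degree $n\,m_u$ is
\emph{$u$-monic} if $\mu_u(P)=\rho_u\deg P$, that is, if $\inn_u(P)$ has degree
$n$ in $Y$. Then $\inn_u(P)$ is monic, and every monic homogeneous element of
$G_u[Y]$ has a $u$-monic \emph{lift}. Let $g=qP+r$ be a Euclidean division by a
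$u$-monic $P$. The forms $\inn_u(q)\,\inn_u(P)$ and $\inn_u(r)$ cannot cancel,
by their degrees in $Y$, so
\begin{equation}\label{eq:div}
  \mu_u(g)=\min\bigl(\mu_u(q)+\mu_u(P),\ \mu_u(r)\bigr).
\end{equation}
By iteration, the $P$-adic expansion $g=\sum a_iP^i$ satisfies
$\mu_u(g)=\min_i(\mu_u(a_i)+i\mu_u(P))$, and the terms reaching the minimum
give the $\inn_u(P)$-adic expansion of $\inn_u(g)$.

An \emph{augmentation} $c$ of $u$ is given by a $u$-monic polynomial $\phi_c$
of degree $m_c>0$ and by $\lambda_c\in\Q\cup\{\infty\}$ with
$\lambda_c>\mu_u(\phi_c)$. With the convention $0\cdot\infty=0$, we put
\begin{gather*}
  \psi_c=\inn_u(\phi_c),\qquad \rho_c=\lambda_c/m_c,\qquad
  \tau_c=\rho_c-\rho_u>0,\\
  \mu_c\Bigl(\sum a_i\phi_c^i\Bigr)=\min_i\,(\mu_u(a_i)+i\lambda_c)
  \qquad(\deg a_i<m_c).
\end{gather*}

\begin{lemma}\label{lem:aug}
  Let $c$ be an augmentation of $u$.
  \begin{enumerate}
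  \item The map $\mu_c$ is a quasi-valuation and $\mu_c\ge\mu_u$. If
    $\lambda_c<\infty$, then $c$ is a node with $G_c=G_u[Y]/(\psi_c)$. If
    $\lambda_c=\infty$, this quotient $G_c$ is the whole graded ring of $\mu_c$.
  \item Let $g\ne0$ and let $\psi_c^\nu$ be the highest power of $\psi_c$
    dividing $\inn_u(g)$. Then
    \[
      \mu_c(g)\le\mu_u(g)+\nu\,m_c\tau_c
      \qquad\text{and}\qquad\deg_Y\inn_c(g)\le\nu .
    \]
    Equality on the right implies equality on the left. If $\nu=0$, then
    $\inn_c(g)$ is the class of $\inn_u(g)$ in $G_c$.
  \item A $c$-monic polynomial $P$ of degree $n\,m_c$ is $u$-monic, and
    $\inn_u(P)=\psi_c^n$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Passing from $\mu_u$ to $\mu_c$ raises the value of the $i$-th term of a
  $\phi_c$-adic expansion by $i\,m_c\tau_c$. Hence $\mu_c\ge\mu_u$. Point 2
  follows, as $\nu$ is the index of the first term of minimal $\mu_u$-value.
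  So does Point 3: if the last term is minimal for $\mu_c$, it is the only
  minimal term for $\mu_u$.

  Let $a,b$ have degree $<m_c$ and write $ab=q\phi_c+r$, so that
  $\deg q<m_c$. Put $s=\mu_u(a)+\mu_u(b)$. By \eqref{eq:div} we have
  $\mu_c(q\phi_c)>s$ and $\mu_u(r)\ge s$, and the class of $r$ in grade $s$ is
  $\inn_u(a)\,\inn_u(b)\bmod\psi_c$. This gives the rest of Point 1. \qed
\end{proof}

All our nodes are obtained from $0$ by successive augmentations. By Point 3,
$u$-monic polynomials lie in $\Op[x]$. As $\nu\,m_c\le\deg g$ in Point 2, we
also have
\begin{equation}\label{eq:size}
  \mu_0(g)\le\mu_u(g)\le\mu_0(g)+\rho_u\deg g .
\end{equation}

\paragraph{Admissible polynomials.}
By a \emph{unit} we mean an invertible homogeneous element. Suppose that $G_u$
has the following property, as $G_0$ does.
\begin{itemize}
\item[$(*)$] The grades of $G_u$ form a group $\Gamma_u=\frac1{e_u}\Z$ with
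  $e_u\le m_u$, and there is a unit in each grade. The piece $\kappa_u$ of
  grade $0$ is a product of finite separable extensions of $\kappa$.
\end{itemize}
Let $e$ be the order of $\lambda_u$ modulo $\Gamma_u$, let $\gamma\in G_u$ be a
unit of grade $e\lambda_u$, and put $Z=Y^e/\gamma$. Up to a unit, every
homogeneous element of $G_u[Y]$ is $Y^iS(Z)$ with $S\in\kappa_u[Z]$.

We call $\psi_c$ \emph{admissible} if $\psi_c=Y$, or if $\psi_c$ is a unit times
$S(Z)$, with $S$ monic and separable and $S(0)$ invertible. We drop the
condition on $S(0)$ when $u=0$. If $\psi_c$ is admissible, then $G_c$ satisfies
$(*)$. Indeed $G_c=G_u$ in the first case. In the second,
$\kappa_c=\kappa_u[Z]/(S)$ and $\Gamma_c=\Gamma_u+\Z\lambda_u$, and $Y$ becomes
a unit if $u\neq0$.

\subsection{Hensel lifting and approximate roots}

\begin{lemma}\label{lem:hensel}
  Let $u$ be a node whose values have a common denominator $\le d$.
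  \begin{enumerate}
  \item If $F$ is $u$-monic and $\inn_u(U)$ is invertible modulo $\inn_u(F)$,
    then $U$ is invertible modulo $F$ in $K_p[x]$.
  \item Let $g\in\Op[x]$ satisfy $\inn_u(g)=\psi^nQ$, with $\psi$ monic
    homogeneous and $Q$ invertible modulo $\psi$. Then $g$ has a unique
    $u$-monic factor $F$ with $\inn_u(F)=\psi^n$. Given lifts of $\psi$ and of
    $Q^{-1}\bmod\psi$, we can compute $F\bmod p^N$ with
    $\Ot(\deg(g)(N+\mu_u(g)))$ operations.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Write $\mu=\mu_u$. By \eqref{eq:div}, reducing modulo $F$ never lowers $\mu$.
  For Point 1, let $s$ lift the inverse and put $b=(1-sU)\bmod F$. Then
  $\mu(b)>0$, so $\sum b^i$ converges modulo $F$ by \eqref{eq:size}. Uniqueness
  in Point 2 follows, since a second such factor is prime to $g/F$.

  For existence, start with the $n$-th power $F$ of a lift of $\psi$. The
  division $g=UF+r$ gives $\inn_u(U)=Q$ and $\mu(r)>\mu(g)$. Let $s$ lift
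  $Q^{-1}\bmod\psi$ and define $b$ as above. The update
  $s\gets s(2-sU)\bmod F$ squares $b$ modulo $F$ and keeps $\mu(s)\ge-\mu(U)$.
  The class of $b$ in grade $0$ is a multiple of $\psi$, so that $\mu(b)>0$
  after $\lceil\log_2n\rceil$ updates. Thus, for $\varepsilon=1/d$,
  \[
    \mu(r)\ge\mu(g)+\varepsilon\qquad\text{and}\qquad\mu(b)\ge\varepsilon .
  \]
  Let us double $\varepsilon$. Put $a=sr\bmod F$, so that
  $\mu(a)\ge\mu(F)+\varepsilon$. As $r-Ua\equiv rb\bmod F$, the division
  $r-Ua=qF+r'$ has $\mu(q)\ge\mu(U)+\varepsilon$ and
  $\mu(r')\ge\mu(g)+2\varepsilon$. Now
  \[
    g=(U+q)(F+a)+(r'-qa).
  \]
  After replacing $F$ by $F+a$, we thus have $\mu(r)\ge\mu(g)+2\varepsilon$.
  The changes in $F$ and $U$ have values at least $\mu(F)+\varepsilon$ and
  $\mu(U)+\varepsilon$. Hence $\mu(b)\ge\varepsilon$ still holds, and one update
  of $s$ gives $\mu(b)\ge2\varepsilon$.

  By \eqref{eq:size}, $F$ converges to a factor of $g$, and is correct modulo
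  $p^N$ once $\varepsilon\ge N$. This takes $O(\log(dN))$ steps. Moreover
  $F,U,r\in\Op[x]$ and $\mu_0(s)\ge-\mu(g)$, so that $O(N+\mu(g))$ digits are
  enough throughout. \qed
\end{proof}

Let $F\in\Op[x]$ be monic of degree $nm$, with $n$ invertible in $\kappa$. Its
\emph{approximate root} is the unique monic $P$ of degree $m$ such that the
$P$-adic expansion of $F$ has no term in $P^{n-1}$. The reverse of $P$ is the
truncated $n$-th root of the reverse of $F$. Newton iteration thus gives
$P\bmod p^N$ from $F\bmod p^N$ with $\Ot(nmN)$ operations.

\begin{lemma}\label{lem:approx}
  If such an $F$ is $u$-monic and $\inn_u(F)=\psi^n$ with $\psi$ monic
  homogeneous, then its approximate root is a lift of $\psi$.
\end{lemma}

\begin{proof}
  Let $P$ be any lift of $\psi$ and expand $F=P^n+aP^{n-1}+\cdots$. Then
  $\mu_u(a)>\mu_u(P)$, so $P+a/n$ is again a lift of $\psi$. Replacing $P$ by
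  it gives a new coefficient of degree at most $2\deg a-m<\deg a$. We
  eventually reach $a=0$. \qed
\end{proof}

\section{Triangular $p$-bases}\label{sec:basis}

\subsection{The tree of $f$}

Let $E$ be the product of the monic irreducible factors $P$ of $f\bmod p$ such
that $\Op[x]/(f)$ is not integrally closed at the maximal ideal $(p,P)$. Each
of them contributes at least $\deg P$ to the length $\delta$ of
$(B/A[\theta])\otimes\Op$, so $\deg E\le\delta$. The condition on $P$ means
that $f\in(p,P)^2$, which gives Dedekind's criterion \cite{Uc77}: if
$\prod S_i^i$ is the squarefree factorisation of $f\bmod p$, and if $a,b$ are
monic lifts of $\prod S_i$ and $\prod S_i^{i-1}$, then $E$ is the gcd of $a$,
$b$ and $(f-ab)/p$ modulo $p$.

\begin{definition}\label{def:tree}
  A \emph{tree of $f$} is a finite tree with root $0$ in which every other
  vertex $c$ is an augmentation of its parent. The vertices carry
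  multiplicities $n_c$, with $n_0=d$. We require the following, where $c$ runs
  over the children of an inner vertex $u$.
  \begin{description}
  \item[(T1)] The $\psi_c$ are pairwise comaximal, $\inn_u(f)$ is a unit of
    $G_u$ times $\prod\psi_c^{n_c}$, and $\sum n_cm_c=n_um_u$.
  \item[(T2)] We have $n_u\ge2$. If $u\ne0$, then $\sum m_c\ge2m_u$ and all the
    $\psi_c$ are admissible.
  \item[(T3)] The $\psi_c$ of the inner children of the root have product $E$.
    The root has at most one other child, called the \emph{regular leaf}.
  \item[(T4)] Each leaf $z$ has $n_z=1$, $\lambda_z=\infty$ and $\phi_z\,|\,f$.
  \end{description}
\end{definition}

Property $(*)$ holds at all vertices except the regular leaf. An inner vertex
$u\ne0$ has a child with $\psi_c\ne Y$. The values of $\mu_u$ then lie in
$\Gamma_c$, so Lemma~\ref{lem:hensel} applies to $u$. For inner vertices we put
$V_u=\mu_u(f)$. By Lemma~\ref{lem:aug}(2), an inner child $c$ of $u$ satisfies
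\begin{equation}\label{eq:V}
  V_c=V_u+n_cm_c\tau_c,\qquad\text{with }V_0=0 .
\end{equation}
In particular $V_u\ge n_u\lambda_u$. Let $w_u$ be the minimum of the $\mu_z$
over the leaves $z$ of the subtree of $u$.

\begin{lemma}\label{lem:integral}
  The class of $g$ in $K_p[x]/(f)$ is integral over $\Op$ if and only if
  $w_0(g)\ge0$.
\end{lemma}

\begin{proof}
  The keys of two leaves are coprime, by Lemmas~\ref{lem:aug}(3)
  and~\ref{lem:hensel}(1) applied at their last common ancestor. The degrees of
  the keys of all leaves add up to $d$, so $f=\prod\phi_z$. It remains to see
  that $\{\mu_z\ge0\}$ is the integral closure of $\Op$ in $K_p[x]/(\phi_z)$.
  For the regular leaf this ring is $\Op[x]/(\phi_z)$, and we use the
  definition of $E$.

  For another leaf, it is a finite $\Op$-module, by \eqref{eq:size} for the
  parent of $z$. By $(*)$, the graded ring $G_z$ has no nonzero homogeneous
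  nilpotent, so $\mu_z(g^i)=i\mu_z(g)$. If $\mu_z(g)<0$, the leading term of an
  integral equation for $g$ would have a smaller value than all other terms,
  which is impossible. \qed
\end{proof}

As $L/K$ is separable, these integral elements form the ring $B\otimes\Op$.

\subsection{The max-min recursion}

For a vertex $u$ and a multiple $j\ge0$ of $m_u$, we define a number
$\beta_u(j)\in[0,\infty]$ and a monic polynomial $g_{u,j}$ of degree $j$. For a
leaf, $\beta_u(j)=0$ and $g_{u,j}=\phi_u^{j/m_u}$. For an inner vertex,
\begin{equation}\label{eq:rec}
  \beta_u(j)=\max_{\sum j_c\le j}\ \min_c\ \bigl(\beta_c(j_c)+j_c\tau_c\bigr),
  \qquad
  g_{u,j}=\phi_u^{(j-\sum j_c)/m_u}\prod_c g_{c,j_c}.
\end{equation}
Here $c$ runs over the children of $u$, each $j_c\ge0$ is a multiple of $m_c$,
and $g_{u,j}$ is formed with a family $(j_c)$ reaching the maximum. The
function $\beta_u$ is nondecreasing.

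\begin{theorem}\label{thm:maxmin}
  For every vertex $u$ and every multiple $j$ of $m_u$:
  \begin{enumerate}
  \item $w_u(g_{u,j})=j\rho_u+\beta_u(j)$;
  \item $w_u(g)\le\mu_u(g)+\beta_u(j)$ for all $g\ne0$ such that
    $m_u\deg_Y\inn_u(g)\le j$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Both points are trivial for a leaf. Suppose that they hold for the children
  $c$ of $u$.

  Let $g$ be as in Point 2, and let $\psi_c^{j_c/m_c}$ be the highest power of
  $\psi_c$ dividing $\inn_u(g)$. These powers are monic and pairwise comaximal,
  so their product divides $\inn_u(g)$, and $\sum j_c\le j$. By induction and
  Lemma~\ref{lem:aug}(2),
  \[
    w_c(g)\le\mu_c(g)+\beta_c(j_c)\le\mu_u(g)+j_c\tau_c+\beta_c(j_c).
  \]
  Taking the minimum over $c$ gives Point 2.

  Now let $(j_c)$ be the family defining $g_{u,j}$. By Lemma~\ref{lem:aug}(3),
  all keys in the subtree of $u$ are $u$-monic, hence so are $g_{u,j}$ and its
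  factors in \eqref{eq:rec}. Since $w_c\ge\mu_u$, we get
  \[
    w_c(g_{u,j})\ge w_c(g_{c,j_c})+(j-j_c)\rho_u
    =j\rho_u+\beta_c(j_c)+j_c\tau_c\ge j\rho_u+\beta_u(j).
  \]
  The reverse inequality for $w_u$ is Point 2 with $g=g_{u,j}$. \qed
\end{proof}

Let us unroll \eqref{eq:rec}. A \emph{flow} assigns to each vertex $u$ a
multiple $j_u\ge0$ of $m_u$, at least equal to the sum of the $j_c$ over the
children of $u$. Then
\begin{equation}\label{eq:flow}
  \beta_0(j)=\max_{\text{flows with }j_0=j}\ \ \min_{z\text{ leaf}}\ \
  \sum_{c\ne0\text{ on the path from $0$ to }z}j_c\tau_c .
\end{equation}
If $j<d$, every such flow vanishes at some leaf, so $\beta_0(j)$ is finite.

\begin{corollary}\label{cor:basis}
  Let $\eta_j=\lfloor\beta_0(j)\rfloor$, and let $g_j\in\Op[x]$ be monic of
  degree $j$ with $g_j\equiv g_{0,j}\bmod p^{\eta_j}$. Then
  $(g_j(\theta)/p^{\eta_j})_{0\le j<d}$ is a $p$-basis. In particular
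  $\sum\eta_j=\delta$.
\end{corollary}

\begin{proof}
  These elements are integral by Point 1 and Lemma~\ref{lem:integral}. If $g$
  has degree $j<d$ and $g(\theta)$ is integral, Point 2 gives
  $\mu_0(g)\ge-\eta_j$. We can thus lower the degree of $g$ by subtracting an
  $\Op$-multiple of $g_j/p^{\eta_j}$, and conclude by induction. \qed
\end{proof}

\subsection{The total precision}

\begin{proposition}\label{prop:precision}
  The following hold in any tree of $f$.
  \begin{enumerate}
  \item Let $X$ be a set of inner vertices, none an ancestor of another, with
    $V_u\ge T\ge2$ for all $u\in X$. Then $\sum_{u\in X}n_um_u\le12\,\delta/T$.
  \item The inner vertices $u\ne0$ satisfy $V_u\ge1$ and
    $\sum m_uV_u=O(\delta\log(\delta+2))$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  1. We start from the flow $(n_cm_c)$ and remove half of it at each $u\in X$.
  That is, we set $j_c=0$ strictly below $X$, and elsewhere
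  $j_c=n_cm_c-\sum m_u\lfloor n_u/2\rfloor$, summing over the $u\in X$ in the
  subtree of $c$. If a leaf is not below $X$, its sum in \eqref{eq:flow} is
  infinite. If it is below $u\in X$, its sum is at least $V_u/2$ by
  \eqref{eq:V}, because $j_c\ge n_cm_c/2$ on the path to $u$. Hence
  $\eta_j\ge\lfloor T/2\rfloor\ge T/4$ for $j_0\le j<d$. As
  $d-j_0\ge\frac13\sum_{u\in X}n_um_u$, the claim follows from
  $\sum\eta_j=\delta$.

  2. By (T2) we have $m_u\le\sum m_c-m_u$. Summing over the inner vertices $u$
  of the subtree of some $y\ne0$, we get $\sum m_u\le n_ym_y$. Apply Point 1 to
  the vertices closest to the root among those with $V_u\ge T$. It follows that
  $\sum m_u\le12\,\delta/T$ over \emph{all} inner vertices with $V_u\ge T$.
  Each range $T\le V_u<2T$ with $T=2,4,8,\ldots$ thus contributes at most
  $24\,\delta$ to $\sum m_uV_u$, and it is empty if $T>12\,\delta$.

  The inner children of the root satisfy $\sum m_u=\deg E\le\delta$. It remains
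  to check that such a child $u$ has $V_u\ge1$, and that its inner children
  have $V_c\ge2$. Put $n=n_u$. We have $\Gamma_u=\Z$ and $V_u=n\lambda_u$. By
  (T2), $\prod\psi_c^{n_c}$ has a nonzero term $bY^i$ with $i<n$. The grade
  $(n-i)\lambda_u$ of $b$ is a positive integer, so $V_u\ge1$. If $V_u<2$, this
  grade must be $1$, and $\prod\psi_c^{n_c}=Y^i(Y^{n-i}+b)$. The last factor is
  linear in $Z$, so it gives a leaf. An inner child $c$ therefore has
  $\psi_c=Y$, $n_c=i$ and $\Gamma_c=\Z$. The same argument gives
  $i\lambda_c\ge1$, whence
  $V_c=n\lambda_u+i(\lambda_c-\lambda_u)=1+i\lambda_c\ge2$. \qed
\end{proof}

\section{Computing the tree}\label{sec:algo}

We grow a \emph{partial tree}. It is defined as a tree of $f$, except that some
childless vertices $c$ are \emph{open}: we know $n_c$ and a lift $\phi_c$ of
$\psi_c$, and $c$ will become a leaf if $n_c=1$ and an inner vertex otherwise.
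An open vertex may carry a provisional finite $\lambda_c$, for which
$\inn_c(f)$ has degree $n_c$ in $Y$. We put $V_c=\mu_c(f)$ if $c$ carries a
finite $\lambda_c$. Otherwise $V_c=V_u$, where $u$ is the parent of $c$.

We start by giving the root an open child with $\psi_c=\gcd(S_i,E)$ and $n_c=i$
whenever this gcd is not $1$. The remaining factor of $f\bmod p$, if it is not
$1$, gives the regular leaf, whose key is only needed modulo $p$. This costs
$\Ot(d)$ operations.

\subsection{Residual arithmetic}

We use two standard facts \cite[Chapter 11 and Section 14.6]{GG13}. First, for
a monic $S$ of degree $l$ and a polynomial of smaller degree, the fast extended
Euclidean algorithm takes $\Ot(l)$ ring operations and zero tests. It only
inverts the leading coefficients of the at most $l$ nonzero remainders, and it
is valid over any commutative ring in which these are invertible (see also
\cite{HL19}). Second, over a field of characteristic $\ell$, perfect if
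$0<\ell\le n$, a squarefree factorisation in degree $n$ takes $\Ot(n)$
operations, plus $O(n/\ell)$ extractions of $\ell$-th roots if $0<\ell\le n$.

\begin{lemma}\label{lem:arith}
  Let $c$ be a child of $u$ with $\psi_c$ admissible, and let $M=m_c(V_u+1)$.
  \begin{enumerate}
  \item A nonzero homogeneous element of $G_c$ can be inverted with $\Ot(M)$
    operations.
  \item If $\lambda_c<\infty$, a monic homogeneous element of $G_c[Y]$ of
    degree $n\le d$ can be written with $\Ot(nM)$ operations as a product of
    powers of pairwise comaximal admissible polynomials, at most two of which
    have exponent $1$.
  \end{enumerate}
  Either computation may instead \emph{fail}, and then returns a proper
  factorisation of $\psi_y$ into two admissible polynomials, where $y$ is $c$
  or an ancestor of $c$. When a unit is inverted, $y\ne c$.
\end{lemma}

\begin{proof}
  We represent a homogeneous element by a polynomial of degree $<m_c$, scaled
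  by a power of $p$ so that its grade is in $[0,1)$. By \eqref{eq:size}, its
  coefficients have valuation $\ge-V_u$ and only matter modulo $p$. We multiply
  modulo $\phi_c$. We find values and initial forms by expanding in the keys of
  the successive ancestors. An edge along which the degree of the key does not
  grow changes neither the ring nor its representation, and we skip it. At most
  $\log_2d$ edges remain. Ring operations and zero tests thus cost $\Ot(M)$. So
  does a unit of any given grade, found as a product of powers of $p$ and of
  these keys.

  It is therefore enough to invert in $\kappa_c=\kappa_u[Z]/(S)$, the elements
  $\gamma^{\pm1}$ being computed beforehand for each remaining edge, starting
  from the root. We run the Euclidean algorithm over $\kappa_u$. Unless an
  inversion in $\kappa_u$ fails, it gives the inverse or a proper factor of
  $S$. It costs $\Ot(M)$ plus at most $\deg S\le m_c/m_u$ inversions in
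  $\kappa_u$. Each of the remaining edges thus contributes $\Ot(M)$ in all.
  This proves Point 1.

  Suppose $0<\ell\le d$. For $a\in\kappa_u[Z]/(S)$, write
  $(aS'\bmod S)\,S^{\ell-1}=\sum b_iZ^i$. Then
  \begin{equation}\label{eq:cartier}
    a^{1/\ell}=\frac1{S'}\sum_{i<\deg S}b_{\ell i+\ell-1}^{1/\ell}\,Z^i
    \mod S .
  \end{equation}
  This is an instance of the Cartier operator. It follows from the Lagrange
  formula $\sum b_iZ^i=\sum_{S(\zeta)=0}a(\zeta)(Z-\zeta)^{\ell-1}
  (S/(Z-\zeta))^\ell$. By the same count as before, an $\ell$-th root in
  $\kappa_c$ costs $\Ot(\ell M)$.

  For Point 2, write the input as a unit times $Y^iR(Z)$, with
  $R\in\kappa_c[Z]$ monic and $R(0)\ne0$, where $Y$ and $Z$ now refer to $c$.
  We invert $R(0)$. We then compute the squarefree factorisation of $R$ as over
  a field, inverting each nonzero element that is tested. If nothing fails, the
  computation is valid in every field factor of $\kappa_c$. The factors are
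  separable by our assumption on $\kappa$. \qed
\end{proof}

\subsection{Visiting a vertex}

As long as there is an open vertex $c$, we visit it as follows. We write $u$
for its parent and $n=n_c$.

\medskip\noindent\textbf{Algorithm} \texttt{Visit}$(c)$.
\begin{enumerate}
\item Set $N=\lfloor V_u\rfloor+1$. Compute modulo $p^N$ the $u$-monic factor
  $F$ of $f$ with $\inn_u(F)=\psi_c^n$.
\item If $n=1$, make $c$ a leaf with key $F$, and stop.
\item Expand $F=\sum a_i\phi_c^i$ and set
  $\lambda_c=\min_{i<n}\mu_u(a_i)/(n-i)$. As long as $n\lambda_c\ge N$, double
  $N$, recompute $F$ and redo this step.
\item Factor $\inn_c(F)$ by Lemma~\ref{lem:arith}.
\item (\emph{Refinement}.) If the result is $\psi^n$ with $\deg_Y\psi=1$,
  replace $\phi_c$ by a lift of $\psi$ reduced modulo $p^N$, and go to Step 3.
  If $n$ is invertible in $\kappa$, choose for this lift the approximate root
  of $F$.
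\item Otherwise, give $c$ an open child for each factor. Its multiplicity is
  the exponent of the factor, and its key is a lift reduced modulo $p^N$.
\end{enumerate}

Step 1 uses Lemma~\ref{lem:hensel}. It needs one inversion of a unit of $G_c$,
namely the initial form of the coefficient of $\phi_c^n$ in the expansion of
$f$. This inverse is reused when $N$ is doubled.

In Step 3, we have $\lambda_c>\mu_u(\phi_c)$ because $\inn_u(F)=\psi_c^n$, and
$\lambda_c<\infty$ because $F$ is squarefree. The choice of $\lambda_c$ makes
$F$ a $c$-monic polynomial with $\inn_c(F)\ne Y^n$. Errors in $p^N\Op[x]$ have
value at least $N$, so $\lambda_c$ and $\inn_c(F)$ are correct once
$n\lambda_c<N$. By Lemma~\ref{lem:aug}(2), $\inn_c(f/F)$ is a unit. Hence
Step 6 establishes (T1) and (T2) at $c$.

Step 5 is justified by Lemma~\ref{lem:approx}. It leaves $\psi_c$ unchanged by
Lemma~\ref{lem:aug}(3), and the next Step 3 strictly increases $\lambda_c$.
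Refinements only occur when $\lambda_c\in\Gamma_c$. If there were infinitely
many, $\lambda_c$ would tend to infinity and $F$ would be a limit of $n$-th
powers, although its discriminant is not zero. So the visit ends.

\subsection{Splitting a subtree}

A failure interrupts the visit of $c$ in Step 1 or 4, and $c$ remains open with
its current $\phi_c$ and $\lambda_c$. We have found $\psi_y=\psi'\psi''$, and
the two factors are comaximal since $\psi_y$ is admissible. We try to invert
$\psi''$ modulo $\psi'$. If this fails too, we get a factorisation closer to
the root and use it instead, which happens at most $\log_2d$ times. We then
reopen the leaves below $y$ and apply the next lemma, so that the work already
done is kept.

\begin{lemma}\label{lem:split}
  The subtree of $y$ can be replaced by two copies so as to get a partial tree
  again. The copies $c',c''$ of a vertex $c$ have the same $n$, $V$ and
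  $\Gamma$ as $c$, and $m_{c'}+m_{c''}=m_c$. Computing them costs
  $\Ot(d(V_c+1))$ operations.
\end{lemma}

\begin{proof}
  Let $u$ be the parent of $y$. For $c$ in the subtree of $y$, we have
  $\inn_u(\phi_c)=\psi_y^i$ with $i=m_c/m_y$. Lemma~\ref{lem:hensel} gives
  $\phi_c=\phi_{c'}\phi_{c''}$, with initial forms $\psi'^{\,i}$ and
  $\psi''^{\,i}$. When $c$ carries a $\lambda_c$, we put
  $\lambda_{c'}=\lambda_c-\mu_u(\phi_{c''})$, and symmetrically for $c''$. As
  $\psi''$ is invertible modulo $\psi'$, Lemma~\ref{lem:aug}(2) shows that at
  every node of the first copy, each $\phi_{c''}$ has value $\mu_u(\phi_{c''})$
  and has a unit as initial form.

  We show by induction, from $y$ downwards, that $\phi_{c'}$ and $\phi_{c''}$
  are monic for the parents of $c'$ and $c''$, and that
  $G_c\simeq G_{c'}\times G_{c''}$. For $c=y$, this is the Chinese remainder
  theorem. Suppose that it holds for a vertex $c$ carrying a $\lambda_c$. Then
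  $c'$ is an augmentation of its parent, and $\mu_{c'}(\phi_c)=\lambda_c$.
  Expanding in $\phi_c$, we deduce $\mu_c\le\mu_{c'}$ from the same inequality
  for the parents. Likewise $\mu_c\le\mu_{c''}$. We thus get a map of graded
  rings
  \[
    G_c[Y]\longrightarrow G_{c'}[Y']\times G_{c''}[Y''].
  \]
  It extends the isomorphism on $G_c$ and sends $Y$ to a unit times $(Y',Y'')$,
  so it is an isomorphism. It sends $\inn_c(f)$ to a polynomial of degree $n_c$
  in each factor, whence $V_{c'}=V_{c''}=V_c$. For a child $z$ of $c$, the
  image of $\psi_z$ in $G_{c'}[Y']$ is a unit times $\inn_{c'}(\phi_{z'})$. The
  latter has thus degree $m_z/m_c=m_{z'}/m_{c'}$, which means that $\phi_{z'}$
  is $c'$-monic. Dividing by $\psi_z$ gives $G_z\simeq G_{z'}\times G_{z''}$,
  and the induction is complete. These isomorphisms also carry (T1), (T2) and
  the groups $\Gamma$ over to the copies.

  We only compute the new keys modulo $p^N$, with $N=\lfloor V_c\rfloor+1$. As
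  $N$ exceeds their values, this changes no initial form, and by \eqref{eq:div}
  no quasi-valuation. The cost is given by Lemma~\ref{lem:hensel}. \qed
\end{proof}

Each splitting increases the number of vertices, as does each completed visit
with $n\ge2$. By (T2), a partial tree has at most $2d+1$ vertices. The process
therefore ends with a tree of $f$. The keys of its inner vertices are known
exactly, and the key of a leaf with parent $u$ is known modulo $p^N$ for some
$N>V_u$.

\section{Complexity and proofs of the main theorems}\label{sec:cost}

\paragraph{Cost of the tree.}

\begin{proposition}\label{prop:tree}
  A tree of $f$ is computed within the bounds of Theorem~\ref{thm:local}.
\end{proposition}

\begin{proof}
  Call \emph{final} the vertices of the resulting tree. The iterated copies of
  a vertex form a binary tree. We can thus charge each vertex ever created to
  one of its final copies (itself if it is never split), each final vertex
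  being charged at most twice. The number $V_c$ never decreases, either during
  a visit or when passing to a copy. Each vertex is created once, and is
  visited at most once, since an interrupted visit ends with its splitting.

  We have $N\le2V_c+1$ during a visit. Hence creating $c$ and computing $F$ at
  all successive precisions cost $\Ot(d(V_c+1))$. Apart from this, one pass
  through Steps 3--6 costs $\Ot(n_cm_c(V_c+1))$, where $V_c$ is the value found
  in that pass. Note that $n_cm_c\le d$.

  Suppose $n=n_c$ invertible in $\kappa$. After a refinement we have
  $a_{n-1}\equiv0\bmod p^N$. Unless $N$ is doubled, the next $\inn_c(F)$ has no
  term in $Y^{n-1}$ and differs from $Y^n$, so it is not of the form $(Y+a)^n$.
  There is thus at most one refinement for each value of $N$, and the visit
  costs $\Ot(d(V_c+1))$.

  Each vertex has at most two leaves among its children. Indeed, the visit of a
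  leaf $z$ only inverts a unit, so $\psi_z$ is never the polynomial that a
  failure factors. By Proposition~\ref{prop:precision}(2), the costs
  $\Ot(d(V_c+1))$ therefore add up to $\Ot(d(\delta+1))$. This settles the case
  $\ell=0$ or $\ell>d$.

  In general, we must add one pass for each refinement. A refinement occurs
  when $\inn_c(f)$ is a unit times $(Y+a)^n$ with $a$ a unit, so that
  $V_c\in\Gamma_c$. It is followed by a strict increase of $V_c$. The history
  of a final vertex $z$ thus contains at most $e_zV_z\le m_zV_z$ refinements,
  which makes $\Ot(\delta)$ refinements in all. Each pass costs
  $\Ot(d+\delta)$: either $V_c<2$, or Proposition~\ref{prop:precision}(1),
  applied to the final copies of $c$, gives $n_cm_cV_c\le12\,\delta$. \qed
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:local}.}
It remains to evaluate \eqref{eq:rec}. The function
$t_c(j)=\beta_c(j)+j\tau_c$ is nondecreasing, and it is infinite at $j=n_cm_c$,
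so we only tabulate it up to there. By Theorem~\ref{thm:maxmin}(1), we have
$t_c(j)=w_c(g_{c,j})-j\rho_u$, so its finite values have denominators at most
$d^2$.

At a vertex $u$ we start from $j_c=0$ for all children. We repeatedly choose a
child for which $t_c(j_c)$ is least and add $m_c$ to $j_c$. The last family of
this sequence with $\sum j_c\le j$ is optimal for $j$. Indeed, a family with a
larger minimum must dominate the next one in the sequence, whose sum exceeds
$j$. One sweep thus gives the whole table of $\beta_u$, with $\Ot(d)$
operations on integers of logarithmic size. There are $\Ot(\delta+1)$ inner
vertices.

If $\eta_j=0$ we take $g_j=x^j$. Otherwise we read an optimal flow in the
tables, with $j_c\le n_cm_c$ everywhere. The key of a leaf $z$ occurs in
$g_{0,j}$ with exponent $0$ or $1$. If the exponent is $0$ and $u$ is the
parent of $z$, then \eqref{eq:flow} and \eqref{eq:V} give $\eta_j\le V_u$, so
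$\phi_z$ is known modulo $p^{\eta_j}$. We divide $f$ by the product of these
keys, which gives the product of the keys of the other leaves modulo
$p^{\eta_j}$. Multiplying by the required powers of inner keys, we get $g_j$
with $\Ot(d\,\eta_j)$ operations. We conclude by Corollary~\ref{cor:basis}, as
$\sum\eta_j=\delta$. \qed

\paragraph{Proof of Theorem~\ref{thm:main}.}
The given factorisation provides a squarefree $q\in A$ divisible by all primes
of $D$. We take either the radical of $D$, with $h(q)\le h_D$, or the product
of the primes whose square divides $\Delta$, with $h(q)=h_{red}$. Let $C_p$ be
the bound of Theorem~\ref{thm:local} at $p$, and $\delta_p$ the valuation of
$D$ at $p$. We have $\sum\delta_ph(p)=h_D$ and $\sum\delta_p^2h(p)=O(h_D^2)$.
It is therefore enough to reach the cost $\Ot(\sum_{p|q}C_p\,h(p))$. If $A=\Z$,
we first remove from $q$ the primes $p\le d$ by trial division, and treat them
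one by one. In their residue fields, taking an $\ell$-th root is the identity.

We run the local algorithm at all primes of $q$ simultaneously, with $q$ as
their common uniformiser. We keep an \emph{active} divisor $q'$ of $q$,
initially $q$, and we perform an operation on $N$ digits modulo $q'^N$, at cost
$\Ot(N\,h(q))$. When $\ell$-th roots in $k[t]/(q')$ are needed, they are given
by \eqref{eq:cartier}. The algorithm only branches on tests of the form
$v(a)\ge i$. If the primes of $q'$ disagree on such a test, gcds split $q'$ in
two factors according to the answer. We keep the larger factor active and set
the other aside. For each active prime, the run is a valid run of the local
algorithm.

We stop the run after $T$ local operations, if it has not ended before. We then
treat in the same way, from the start, each factor that was set aside. Such a
factor has at most half the size of the modulus it comes from. There are thus
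logarithmically many generations, each made of pairwise coprime moduli, and the
whole round costs $\Ot(T\,h(q))$. We perform such a round for
$T=d,2d,4d,\ldots$, each time replacing $q$ by the product of the unfinished
factors. A prime $p$ is finished as soon as $T\ge C_p$, which gives the
required cost.

We end with a factorisation $q=\prod q_i$ and, for each $i$, exponents
$\eta_{i,j}$ and numerators $g_{i,j}$ that are valid at all primes of $q_i$.
Put $a_j=\prod_iq_i^{\eta_{i,j}}$. Chinese remaindering gives $g_j$ monic of
degree $j$, with $g_j\equiv g_{i,j}\bmod q_i^{\eta_{i,j}}$ whenever
$\eta_{i,j}>0$. This costs $\Ot(d\sum_jh(a_j))=\Ot(d\,h_D)$. The family
$(g_j(\theta)/a_j)$ is a $p$-basis for $p\,|\,q$ by Corollary~\ref{cor:basis},
and for the other primes because they do not divide $D$. It is thus a
triangular integral basis. \qed

\begin{remark}\label{rem:roots}
  In small characteristic, the four arithmetic operations alone cannot suffice.
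  Take $\chr(k)=2$ and $f=x^2+t^3x+t^3+a$, with $a\in k$ transcendental over
  the constants used by the algorithm. Then $\Delta=t^6$, and
  $(\theta+\sqrt a)/t$ is a root of the Eisenstein polynomial
  $x^2+t^2x+(1+\sqrt a)\,t$. Hence $D=t$, and every triangular basis has
  $g_1\equiv x+\sqrt a\bmod t$, which reveals $\sqrt a$. On the other hand, we
  only use perfectness to compute squarefree factorisations. If these are
  granted at softly linear cost over the rings $\kappa_c$, the proof holds for
  any $k$, with ``squarefree'' in place of ``separable'' for admissible
  polynomials and without separability in $(*)$.
\end{remark}

\section{An illustrative example}\label{sec:example}

We take the polynomial of degree $13$ from \cite[Section 3.3]{St18} that is
treated in \cite[Section 6]{PW24}, at $p=5$. Put $\phi=x^3+p^8x+p^{12}$. The
three $p$-adic factors $f_1,f_2,f_3$ of $f$ are approximated by
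\[
  x^4+2p^{24},\qquad \phi^2+p^{18}\phi+p^{32}x+p^{36},\qquad \phi+p^{17}.
\]
A tree of $f$ has four inner vertices besides the root, whose only child is
$u_1$. The last column lists $t_u(j)$ for $j=0,m_u,\ldots,n_um_u$.
\[
  \begin{array}{c|c|c|c|c|c|l}
    \;u\; & \;\phi_u\; & \;\lambda_u\; & \;n_u\; & \;V_u\; &
    \;\text{children}\; & \;t_u\\ \hline
    u_1 & x    & 4  & 13 & 52 & u_2,\ u_3 & \;\text{see below}\\
    u_2 & x    & 6  & 4  & 60 & f_1       & \;0,\ 2,\ 4,\ 6,\ \infty\\
    u_3 & \phi & 17 & 3  & 67 & u_4,\ f_3 & \;0,\ 5,\ 11,\ \infty\\
    u_4 & \phi & 18 & 2  & 69 & f_2       & \;0,\ 1,\ \infty
  \end{array}
\]
At $u_1$ we merge the table of $u_2$, whose steps have degree $1$, with that of
$u_3$, whose steps have degree $3$. For $j=0,\ldots,12$ we get
\begin{align*}
  \beta_{u_1}(j)&=0,\ 0,\ 0,\ 0,\ 2,\ 4,\ 5,\ 5,\ 5,\ 6,\ 11,\ 11,\ 11,\\
  \eta_j=4j+\beta_{u_1}(j)&=0,\ 4,\ 8,\ 12,\ 18,\ 24,\ 29,\ 33,\ 37,\ 42,\
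  51,\ 55,\ 59.
\end{align*}
These are the exponents found in \cite{PW24}, and their sum is $\delta=372$.
For $j=10$, the optimal flow sends $4$ to $u_2$ and $6$ to $u_3$, which gives
$g_{0,10}=f_1\,\phi\,f_3$. We compute it modulo $p^{51}$ as $\phi\cdot(f/f_2)$,
the factor $f_2$ being known modulo $p^{70}$.

\end{document}
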